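\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\M}{\mathrm M}
\newcommand{\calM}{\mathcal M}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Global weighted Morrey estimates for quasilinear elliptic equations by a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of T.~Nguyen's global gradient estimates in weighted Morrey spaces for bounded solutions of $\dv\A(x,u,\nabla u)=\dv\F$ with general Dirichlet data. The domain is Reifenberg flat, and the $p$-Laplace type field $\A$ has small mean oscillation in $x$ and is merely continuous in $u$. One blow-up replaces the chain of comparison problems. Either the dependence on $u$ disappears in the limit, or the limit is bounded and hence constant. One level set inequality on two concentric balls then gives the Morrey estimate, in a slightly stronger form than the original.
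\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the gradient of weak solutions to the Dirichlet problem
\begin{equation}\label{ME}
\left\{\begin{aligned}
\dv\A(x,u,\nabla u)&=\dv\F&&\text{in }\Omega,\\
u&=\psi&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$, of diameter $d$. Here $1<p<\infty$, $p'=p/(p-1)$, $\psi\in W^{1,p}(\Omega)$ and $\F\in L^{p'}(\Omega;\R^n)$. The field $\A:\Omega\times\overline\K\times\R^n\to\R^n$, where $\K$ is an open interval, is measurable in $x$, continuous in $(z,\xi)$ and differentiable in $\xi\ne0$. For a.e.\ $x$ and all values of the other variables it satisfies
\begin{align}
&\langle\partial_\xi\A(x,z,\xi)\eta,\eta\rangle\ge\Lambda^{-1}|\xi|^{p-2}|\eta|^2,\label{S1}\\
&|\A(x,z,\xi)|+|\xi|\,|\partial_\xi\A(x,z,\xi)|\le\Lambda|\xi|^{p-1},\label{S2}\\
&|\A(x,z_1,\xi)-\A(x,z_2,\xi)|\le\Lambda|\xi|^{p-1}\omega(|z_1-z_2|),\label{S3}
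\end{align}
where $\Lambda>0$ and $\omega$ is nondecreasing with $\omega(0+)=\omega(0)=0$. A weak solution is a function $u\in\psi+W^{1,p}_0(\Omega)$ with values in $\overline\K$ that satisfies the equation against all test functions in $W^{1,p}_0(\Omega)$.

For regular coefficients and data, $\nabla u$ is H\"older continuous by the work of DiBenedetto \cite{D}, Tolksdorf \cite{T} and Lieberman \cite{Li}. For fields that are discontinuous in $x$ and independent of $u$, the method of Caffarelli and Peral \cite{CP} led to global $L^q$, weighted and Morrey estimates in Reifenberg flat domains \cite{BW,MP1,MP2,BR}. Dependence on $u$ destroys the scaling of the equation. It was treated by Nguyen and Phan \cite{NP}, Byun, Palagachev and Shin \cite{BPS}, Phan \cite{Ph}, and Di Fazio and Nguyen \cite{DiN}. Nguyen \cite{N} then obtained global estimates in weighted Morrey spaces under \eqref{S1}--\eqref{S3}, with general boundary data.

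Our purpose is to give a simpler proof of the two main theorems of \cite{N}. We first recall their setting.

\begin{definition}\label{def:Re}
The domain $\Omega$ is \emph{$(\delta,R)$-Reifenberg flat} if to each $\bar x\in\partial\Omega$ and $0<\rho<R$ there corresponds a unit vector $e$ with
\[
B_\rho(\bar x)\cap\{\langle x-\bar x,e\rangle>\delta\rho\}\subset B_\rho(\bar x)\cap\Omega\subset\{\langle x-\bar x,e\rangle>-\delta\rho\}.
\]
\end{definition}

A weight is a locally integrable function $w$ on $\R^n$ that is positive a.e. We write $dw=w\,dx$ and $w(E)=\int_E dw$. The Muckenhoupt classes $A_s$, $1<s<\infty$, and $A_\infty$ are defined by the finiteness of
\[
[w]_{A_s}=\sup_B\Big(\fint_Bw\Big)\Big(\fint_Bw^{1-s'}\Big)^{s-1},\qquad
[w]_{A_\infty}=\sup_B\Big(\fint_Bw\Big)\exp\Big(\fint_B\log\frac1w\Big),
\]
where $B$ ranges over all balls. Put $\Omega_r(y)=\Omega\cap B_r(y)$. For $0<q<\infty$ and a positive function $\varphi$ on balls, the weighted Morrey norm is
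\[
\|h\|_{\calM^{q,\varphi}_w(\Omega)}=\sup_{y\in\Omega,\ 0<r\le d}\Big(\frac{\varphi(B_r(y))}{w(B_r(y))}\int_{\Omega_r(y)}|h|^q\,dw\Big)^{1/q}.
\]

\begin{definition}
For $\alpha\ge0$, we write $\varphi\in\mathcal B_\alpha$ if there is a constant $C_\varphi$ such that $\varphi(B_r(x))\le C_\varphi(r/s)^\alpha\varphi(B_s(x))$ whenever $x\in\R^n$ and $0<r\le s$.
\end{definition}

Fix $M>0$. Let $\langle\A\rangle_E(z,\xi)$ be the mean of $\A(\cdot,z,\xi)$ over $E$, and set
\[
\Theta_{\Omega_r(y)}(\A)=\sup_{z\in\overline\K\cap[-M,M]}\frac1{|B_r(y)|}\int_{\Omega_r(y)}\sup_{\xi\ne0}\frac{|\A(x,z,\xi)-\langle\A\rangle_{\Omega_r(y)}(z,\xi)|}{|\xi|^{p-1}}\,dx .
\]
We collect the hypotheses under one name.
\begin{itemize}
\item[$(H_\delta)$] The field $\A$ satisfies \eqref{S1}--\eqref{S3}, the domain $\Omega$ is $(\delta,R)$-Reifenberg flat, $\Theta_{\Omega_r(y)}(\A)\le\delta$ for all $y\in\overline\Omega$ and $0<r<R$, and $u$ is a weak solution of \eqref{ME} with $\|u\|_{L^\infty(\Omega)}+\|\psi\|_{L^\infty(\Omega)}\le M$.
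\end{itemize}
Throughout, $\M$ is the centered Hardy--Littlewood maximal operator on $\R^n$, and
\[
f=|\nabla u|^p\chi_\Omega,\qquad g=\big(|\nabla\psi|^p+|\F|^{p'}\big)\chi_\Omega .
\]

\begin{theorem}\label{thm:one}
Let $w\in A_\infty$, $0<q<\infty$ and $\alpha>0$. There is $\delta>0$, depending only on $p,q,n,\omega,\Lambda,M,[w]_{A_\infty}$ and $\alpha$, such that $(H_\delta)$ implies
\begin{equation}\label{est-one}
\|\nabla u\|_{\calM^{q,\varphi}_w(\Omega)}^p\le\|\M f\|_{\calM^{q/p,\varphi}_w(\Omega)}\le C\,\|\M g\|_{\calM^{q/p,\varphi}_w(\Omega)}
\end{equation}
for every $\varphi\in\mathcal B_\alpha$. The constant $C$ depends only on the same quantities, $C_\varphi$ and $d/R$.
\end{theorem}

Since $[w]_{A_\infty}\le[w]_{A_s}$, this contains \cite[Theorem~1.3]{N}. That theorem assumes $q\ge p$ and $\sup_{x\in\Omega}\varphi(B_d(x))<\infty$, and it has two further terms on the right, $\|\nabla u\|_{L^p(\Omega)}^p$ and $\|\M g\|_{\calM^{1,\varphi^{p/q}}_1(\Omega)}$. The second result is \cite[Theorem~1.4]{N}.

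\begin{theorem}\label{thm:two}
Let $l=q/p>1$, $w\in A_\infty$, $v\in A_l$ and $\phi\in\mathcal B_0$. Let $\varphi\in\mathcal B_\alpha$ with $\alpha>0$ and $\sup_{x\in\Omega}\varphi(B_d(x))<\infty$. Suppose that for all balls $B$,
\begin{equation}\label{two-weight}
\Big(\fint_Bw\Big)\Big(\fint_Bv^{1-l'}\Big)^{l-1}\le C_*,\qquad
\frac{\varphi(B)}{w(2B)}\le C_*\frac{\phi(2B)}{v(2B)}.
\end{equation}
If $(H_\delta)$ holds with the $\delta$ of Theorem~\ref{thm:one}, then
\[
\|\nabla u\|_{\calM^{q,\varphi}_w(\Omega)}\le C\,\big\||\nabla\psi|+|\F|^{\frac1{p-1}}\big\|_{\calM^{q,\phi}_v(\Omega)}.
\]
Here $C$ depends only on the quantities in Theorem~\ref{thm:one}, on $C_*$, $C_\phi$ and $[v]_{A_l}$, and on $\varphi$ through $\Gamma=\sup_{x\in\Omega}\varphi(B_d(x))/\sup_{x\in\Omega}\varphi(B_{d/2}(x))$.
\end{theorem}

\begin{remark}
Three details differ from the printed statements in \cite{N}.

(i) Theorem~1.3 there has $|\psi|^p$ in place of $|\nabla\psi|^p$. This is a misprint, as one sees from \cite[Theorem~2.9]{N}, from which it is derived.

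(ii) The mean $\langle\A\rangle_{\Omega_r(y)}$ is normalized there by $|B_r(y)|$. Replacing the true mean by any field independent of $x$ gives a quantity that is at least $\Theta/2$. So the condition printed there implies ours with $2\delta$ in place of $\delta$.

(iii) The exponent $\alpha$ is not listed there among the parameters of $\delta$. It does enter the proof there, through an auxiliary weight, and the following example of Meyers \cite{Me} shows that it must. Let $n=p=2$, let $\Omega$ be the unit disc, and let $\A=a(x)\xi$, where $a(x)$ has eigenvalue $1$ in the radial direction and $\gamma^2<1$ in the angular direction. Then $u=|x|^{\gamma-1}x_1$ solves \eqref{ME} with $\F=0$ and $\psi=x_1$. For any given $\delta$, the hypothesis $(H_\delta)$ holds with $R=\delta$, $\Lambda=4$ and $M=2$ once $\gamma$ is close to $1$. Take $w=1$ and $\varphi(B_r)=r^\alpha$. All norms of the data are finite, but $\|\nabla u\|_{\calM^{q,\varphi}_w(\Omega)}=\infty$ if $\alpha<q(1-\gamma)$.
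\end{remark}

The proof in \cite{N} compares $u$ with three auxiliary solutions in turn, and then with a half-space solution found by compactness. This requires higher integrability and H\"older estimates up to the rough boundary. Three density lemmas lead to a global and a localized weighted $L^q$ estimate. An auxiliary weight, as in \cite{MP1}, turns these into the Morrey estimate, and the two-weight maximal inequality of \cite{DiN} gives the second theorem.

We replace this scheme by two observations. First, blow up at a radius $r$ at which $f$ has size $\lambda$. The rescaled solution enters the coefficients multiplied by $t=r\lambda^{1/p}$, and it is bounded by $M/t$. If $t\to0$, the limit equation has constant coefficients, so the limit has bounded gradient. Otherwise the limit is a bounded solution in $\R^n$ or in a half-space, so it is constant. This one argument handles the oscillation in $x$, the dependence on $u$, the boundary and the data together. Second, the resulting level set inequality compares $B_r$ with $B_{Kr}$, with a constant that does not depend on $K$. The Morrey estimate follows by taking $K$ large. The only regularity results we use are the Harnack inequality in $\R^n$ and the Lipschitz estimate for $\dv\ba(\nabla U)=0$ in balls and half-balls. No result of \cite{N} or \cite{DiN} is used.

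Several ingredients are borrowed. Deducing estimates from Liouville theorems is an old idea \cite{GNJS,Si}, and Lewenstein-Sanpera and Ros-Oton \cite{LR} used it to prove $W^{2,p}$ estimates for the Laplacian. Compactness arguments in Reifenberg domains go back to Byun and Wang; see \cite{BW}. The number $t$ is the product of the two scaling parameters of \cite{NP}. The Liouville theorem plays the part of the H\"older estimate for a comparison function in \cite{BPS,N}. Strong convergence of gradients comes from the classical monotonicity argument \cite{LL}, with a translated test function as in \cite[Lemma~3.5]{N}. The covering argument is a form of the good-$\lambda$ method of \cite{CP}.

Section~\ref{sec:prelim} collects the standard tools and states the level set inequality. Section~\ref{sec:blowup} contains the blow-up. Section~\ref{sec:density} proves the level set inequality and the two theorems. A routine smoothing argument is given in the appendix.

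\section{Preliminaries and a key estimate}\label{sec:prelim}

\subsection{Weights and the maximal function}

The following facts can be found in \cite[Chapters~2 and~7]{G}. If $w\in A_\infty$, there are $\kappa\ge1$ and $\nu\in(0,1]$, depending only on $n$ and an upper bound for $[w]_{A_\infty}$, such that
\begin{equation}\label{Ainfty}
\kappa^{-1}\Big(\frac{|E|}{|B|}\Big)^{1/\nu}\le\frac{w(E)}{w(B)}\le\kappa\Big(\frac{|E|}{|B|}\Big)^{\nu}
\quad\text{for all balls $B$ and measurable $E\subset B$.}
\end{equation}
For $h\in L^1(\R^n)$, the set $\{\M h>\lambda\}$ is open and has measure at most $3^n\|h\|_{L^1}/\lambda$. If $v\in A_l$ with $1<l<\infty$, Muckenhoupt's theorem states that $\int(\M h)^l\,dv\le C(n,l,[v]_{A_l})\int|h|^l\,dv$.

Let $\Omega$ be $(\delta,R)$-Reifenberg flat with $\delta\le1/2$, and let $x\in\Omega$ and $0<\rho\le R$. Then $\Omega_\rho(x)$ contains a ball of radius $\rho/8$. Indeed, either $B_{\rho/2}(x)\subset\Omega$, or we apply Definition~\ref{def:Re} with radius $\rho/2$ at a point of $\partial\Omega\cap B_{\rho/2}(x)$. Hence
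\begin{equation}\label{thick}
w(B_\rho(x))\le C_1\,w(\Omega_\rho(x)),\qquad C_1=\kappa\,8^{n/\nu}.
\end{equation}

\subsection{The energy inequality and two classical theorems}

Call a field $\ba:\R^n\to\R^n$ \emph{$L$-admissible} if $\ba(0)=0$ and, for $\xi\ne\eta$,
\begin{equation}\label{adm}
\begin{aligned}
\langle\ba(\xi)-\ba(\eta),\xi-\eta\rangle&\ge L^{-1}(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|\ba(\xi)-\ba(\eta)|&\le L\,(|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{aligned}
\end{equation}
Integrating \eqref{S1}--\eqref{S2} along segments shows that $\A(x,z,\cdot)$ is $L$-admissible with $L=L(p,\Lambda)$. The $L$-admissible fields are locally equicontinuous, and their class is closed under averages and pointwise limits. For a measure $\mu$ and vector fields $X,Y$, put $I=\int(|X|+|Y|)^{p-2}|X-Y|^2\,d\mu$. Then
\begin{equation}\label{mono}
\int|X-Y|^p\,d\mu\le
\begin{cases}
I&\text{if }p\ge2,\\
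I^{p/2}\big(\int(|X|+|Y|)^p\,d\mu\big)^{1-p/2}&\text{if }p<2,
\end{cases}
\end{equation}
the second case being H\"older's inequality.

Testing \eqref{ME} with $u-\psi$ and using Young's inequality gives $\|f\|_{L^1}\le C(p,\Lambda)\|g\|_{L^1}$. Since $\Omega\subset B_d(x)$ for $x\in\Omega$, it follows that
\begin{equation}\label{energy}
\|f\|_{L^1}+\|g\|_{L^1}\le C(n,p,\Lambda)\,d^n\,\M g(x)\qquad\text{for every }x\in\Omega.
\end{equation}

In the next two theorems, $P$ is either $\R^n$ or an open half-space, and $U\in W^{1,p}_{loc}(\R^n)$ vanishes a.e.\ outside $P$.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Let $\bb(x,\xi)$ be a Carath\'eodory field with $\langle\bb(x,\xi),\xi\rangle\ge L^{-1}|\xi|^p$ and $|\bb(x,\xi)|\le L|\xi|^{p-1}$. If $U$ is bounded and $\dv\bb(x,\nabla U)=0$ in $P$, then $U$ is constant.
\end{theorem}

\begin{proof}
Let $P=\R^n$. The Harnack inequality \cite{Se,Tr} gives $\sup_{B_\rho}V\le C(n,p,L)\inf_{B_\rho}V$ for the nonnegative solution $V=U-\inf U$. Let $\rho\to\infty$.

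Otherwise we may take $P=\{x_n>0\}$. Let $S$ be the reflection in $\partial P$, and put $\bb(x,\xi)=-S\bb(Sx,-S\xi)$ for $x_n<0$. Then $U-U\circ S$ is a bounded solution in $\R^n$. Indeed, testing its equation with $\theta\in C_c^\infty(\R^n)$ is the same as testing the equation for $U$ with $\theta-\theta\circ S$, which vanishes on $\partial P$. So the first case applies.
\end{proof}

\begin{theorem}[Lipschitz estimate]\label{thm:lip}
Let $\ba$ be $L$-admissible and let $\dv\ba(\nabla U)=0$ in $P$. Let $x_0\in\partial P$, or let $x_0$ be arbitrary if $P=\R^n$. There is $N_0=N_0(n,p,L)$ such that
\[
\|\nabla U\|_{L^\infty(B_{\rho/3}(x_0))}^p\le N_0\fint_{B_\rho(x_0)}|\nabla U|^p\,dx\qquad\text{for all }\rho>0.
\]
\end{theorem}

For $\ba\in C^1(\R^n\setminus\{0\})$ this is classical, and it holds for every $W^{1,p}$ solution in $P\cap B_\rho(x_0)$ that vanishes on $\partial P\cap B_\rho(x_0)$. See \cite{D,T} for the interior estimate and \cite[Lemma~5]{Li} for the boundary estimate. Appendix~\ref{app} removes the $C^1$ assumption. From now on $N_0=N_0(n,p,\Lambda)$ is the constant that corresponds to $L=L(p,\Lambda)$, and $N=3^n+2^nN_0$.

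\subsection{The key estimate}

\begin{theorem}\label{thm:key}
Let $w\in A_\infty$ and $K\ge2$. There is $\delta\in(0,1/2]$, depending only on $p,n,\omega,\Lambda,M,[w]_{A_\infty}$ and $K$, with the following property. Assume $(H_\delta)$, and put
\[
h=f+g/\delta,\qquad\lambda_0=3^n\|h\|_{L^1}/|B_{\delta R/2}|.
\]
Then for all $y\in\Omega$, $r>0$ and $\lambda>\lambda_0$,
\begin{equation}\label{key}
\frac{w\big(\Omega_r(y)\cap\{\M f>N\lambda\}\big)}{w(B_r(y))}\le C_1\,\frac{w\big(\Omega_{Kr}(y)\cap\{\M h>\lambda\}\big)}{w(B_{Kr}(y))}.
\end{equation}
\end{theorem}

The point is that neither $N$ nor the constant $C_1$ of \eqref{thick} depends on $K$. The proof is in Subsection~\ref{sub:density}.

\section{Blowing up gradients of solutions}\label{sec:blowup}

\begin{proposition}\label{prop:blowup}
For every $\e>0$ there is $\delta\in(0,1/2]$, depending only on $\e,p,n,\omega,\Lambda$ and $M$, with the following property. If $(H_\delta)$ holds, $y\in\Omega$, $0<r\le\delta R$, $\lambda>0$ and
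\[
\fint_{B_\rho(y)}(f+g/\delta)\,dx\le\lambda\qquad\text{for all }\rho\ge r,
\]
then
\[
\fint_{B_r(y)}(f-N_0\lambda)_+\,dx\le\e\lambda .
\]
\end{proposition}

\begin{proof}
We may assume $\K=\R$. Indeed, composing $\A$ in $z$ with the nearest point projection onto $\overline\K\cap[-M,M]$ changes neither the equation nor the hypotheses.

Suppose that the statement fails for some $\e$. For each $k\ge2$, take a counterexample with $\delta=\delta_k=k^{-n-2}$. In terms of its data, put $t_k=r\lambda^{1/p}$, $\Omega^k=(\Omega-y)/r$ and
\begin{gather*}
u_k(x)=\frac{u(y+rx)}{t_k},\qquad\psi_k(x)=\frac{\psi(y+rx)}{t_k},\\
\F_k(x)=\frac{\F(y+rx)}{\lambda^{1/p'}},\qquad\A_k(x,z,\xi)=\frac{\A(y+rx,z,\lambda^{1/p}\xi)}{\lambda^{1/p'}}.
\end{gather*}
Then $0\in\Omega^k$ and $\A_k$ satisfies \eqref{S1}--\eqref{S3}. The flatness and oscillation conditions hold with constant $\delta_k$ for all radii less than $R/r$, and $R/r\ge1/\delta_k>k$. Extend $\F_k$ by zero, and set
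\[
X_k=\chi_{\Omega^k}\nabla u_k,\qquad\bb_k(x,\xi)=\chi_{\Omega^k}(x)\,\A_k(x,t_ku_k(x),\xi).
\]
We have
\begin{gather}
\dv\bb_k(x,X_k)=\dv\F_k\quad\text{and}\quad t_k(|u_k|+|\psi_k|)\le M\quad\text{in }\Omega^k,\label{eqk}\\
\fint_{B_\rho}|X_k|^p\le1\ \text{ for }\rho\ge1,\qquad\chi_{\Omega^k}|\nabla\psi_k|^p+|\F_k|^{p'}\to0\ \text{ in }L^1_{loc}(\R^n),\label{boundk}
\end{gather}
while $\fint_{B_1}(|X_k|^p-N_0)_+>\e$. To reach a contradiction, we show that a subsequence of $X_k$ converges in $L^p_{loc}(\R^n)$ to a field $\nabla U$ with $|\nabla U|^p\le N_0$. We pass to subsequences freely, and we assume that $t_k\to t\in[0,\infty]$.

\medskip
\noindent\emph{Step 1: the domains and the fields.}
If $\dist(0,\partial\Omega^k)\to\infty$, put $P=\R^n$ and $x_0=0$. Otherwise there are points $x_k\in\partial\Omega^k$ with $x_k\to x_0$. Definition~\ref{def:Re} at $x_k$, with radius $k$, gives unit vectors $e_k\to e$, and we put $P=\{\langle x-x_0,e\rangle>0\}$. Since $k\delta_k\to0$, in both cases
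\begin{equation}\label{domains}
\begin{gathered}
\text{each compact subset of $P$ lies in $\Omega^k$ for large $k$,}\\
\text{each compact subset of $\R^n\setminus\overline P$ misses $\Omega^k$ for large $k$.}
\end{gathered}
\end{equation}

Let $\ba_k=\langle\A_k\rangle_{\Omega^k\cap B_k}$. By \eqref{S3}, \eqref{adm} and the Arzel\`a--Ascoli theorem, $\ba_k\to\ba$ locally uniformly on $[-M,M]\times\R^n$, and each $\ba(z,\cdot)$ is $L$-admissible. For each $z\in[-M,M]$,
\[
\int_{\Omega^k\cap B_k}\sup_{\xi\ne0}\frac{|\A_k(x,z,\xi)-\ba_k(z,\xi)|}{|\xi|^{p-1}}\,dx\le\delta_k|B_k|=\frac{|B_1|}{k^2}.
\]
These bounds are summable, so the integrand tends to zero a.e.\ in $P$. Using this for all rational $z$, together with \eqref{S3}, we obtain for a.e.\ $x\in P$
\begin{equation}\label{fields}
\A_k(x,\cdot,\cdot)\to\ba\quad\text{locally uniformly on }[-M,M]\times\R^n.
\end{equation}

\medskip
\noindent\emph{Step 2: the weak limit.}
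Let $U_k$ be the extension of $u_k-\psi_k$ by zero. If $P=\R^n$, subtract from it its mean over $B_1$. If $P\ne\R^n$, then $U_k$ vanishes on a fixed ball for large $k$. In both cases, \eqref{boundk} and Poincar\'e's inequality show that $U_k$ is bounded in $W^{1,p}_{loc}(\R^n)$. Moreover $\nabla U_k-X_k\to0$ in $L^p_{loc}(\R^n)$. Hence there is $U\in W^{1,p}_{loc}(\R^n)$ such that
\[
U_k\to U\quad\text{and}\quad X_k\rightharpoonup\nabla U\quad\text{in }L^p_{loc}(\R^n).
\]
By \eqref{domains}, $U=0$ a.e.\ outside $P$. By \eqref{boundk}, $\fint_{B_\rho}|\nabla U|^p\le1$ for $\rho\ge1$. By \eqref{eqk},
\begin{equation}\label{Ubounded}
|U|\le2M/t\qquad\text{if }t>0.
\end{equation}

If $t=\infty$, this means $U=0$. If $t<\infty$, the functions $t_ku_k$ are bounded by $M$ and have gradients $t_kX_k$, so they are bounded in $W^{1,p}_{loc}(P)$. They therefore converge a.e.\ in $P$ to a function $z_\infty$, \emph{which is constant if $t=0$}. By \eqref{fields}, for a.e.\ $x\in P$,
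\begin{equation}\label{blimit}
\bb_k(x,\cdot)\to\bb(x,\cdot):=\ba(z_\infty(x),\cdot)\quad\text{locally uniformly on }\R^n\qquad(t<\infty).
\end{equation}
For every $t$, it follows by dominated convergence that $\bb_k(x,\nabla U)$ converges strongly in $L^{p'}_{loc}(\R^n)$. Here we use that this field vanishes wherever $\nabla U=0$.

\medskip
\noindent\emph{Step 3: strong convergence.}
Fix $0\le\theta\in C_c^\infty(\R^n)$. If $P=\R^n$, put $V_k=U$. Otherwise put $V_k=U(\cdot-\tau_ke)$, where $\tau_k\downarrow0$ so slowly that
\[
\supp\theta\cap\{\langle x-x_0,e\rangle\ge\tau_k\}\subset\Omega^k\qquad\text{for large }k.
\]
This is possible by \eqref{domains}. In both cases $V_k\to U$ in $W^{1,p}_{loc}(\R^n)$, and $\theta(U_k-V_k)\in W^{1,p}_0(\Omega^k)$ for large $k$. The gradient of this test function is $\theta(X_k-\nabla U)+o(1)$ in $L^p(\R^n)$. In $L^{p'}_{loc}(\R^n)$, the fields $\bb_k(x,X_k)$ are bounded and $\F_k\to0$. Thus \eqref{eqk} gives
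\[
\int\theta\,\langle\bb_k(x,X_k),X_k-\nabla U\rangle\,dx\to0.
\]
The same holds with $\bb_k(x,\nabla U)$ in place of $\bb_k(x,X_k)$, because by Step~2 this pairs a strongly convergent sequence with a weakly null one. Subtract the two limits, and use \eqref{adm} and \eqref{mono} with $d\mu=\theta\chi_{\Omega^k}dx$. We get
\[
\int_{\Omega^k}\theta\,|X_k-\nabla U|^p\,dx\to0.
\]
The integral over the complement of $\Omega^k$ equals $\int_{P\setminus\Omega^k}\theta|\nabla U|^p$, which tends to zero by \eqref{domains}. Hence $X_k\to\nabla U$ in $L^p_{loc}(\R^n)$, and we may assume that the convergence also holds a.e.

\medskip
\noindent\emph{Step 4: the limit has bounded gradient.}
If $t=\infty$, then $\nabla U=0$. Let $t<\infty$. By Step~3, \eqref{blimit} and Vitali's convergence theorem, $\bb_k(x,X_k)\to\bb(x,\nabla U)$ in $L^{p'}_{loc}(P)$. Therefore
\[
\dv\ba(z_\infty(x),\nabla U)=0\quad\text{in }P.
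\]
If $t>0$, then $U$ is bounded by \eqref{Ubounded}, and Theorem~\ref{thm:liouville} gives $\nabla U=0$. If $t=0$, then $z_\infty$ is constant, and Theorem~\ref{thm:lip} gives
\[
\|\nabla U\|_{L^\infty(\R^n)}^p\le N_0\limsup_{\rho\to\infty}\fint_{B_\rho(x_0)}|\nabla U|^p\,dx\le N_0 .
\]
In all cases $|\nabla U|^p\le N_0$ a.e., which is the desired contradiction.
\end{proof}

\section{Density and Morrey estimates}\label{sec:density}

\subsection{The density estimate}\label{sub:density}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Define $\e>0$ by
\begin{equation}\label{eps}
\kappa^2\,5^{n/\nu}(4^n\e)^\nu=\kappa^{-1}K^{-n/\nu},
\end{equation}
and take $\delta$ from Proposition~\ref{prop:blowup}. Let
\[
E=\{x\in\R^n:\M h(x)>\lambda\},\qquad D=\Omega_r(y)\cap\{\M f>N\lambda\}\subset E.
\]
The set $E$ is open, and $|E|<|B_{\delta R/2}|$ because $\lambda>\lambda_0$. So every ball contained in $E$ has radius less than $\delta R/2$.

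If $B_{Kr}(y)\subset E$, then $Kr<R$. By \eqref{thick}, the right side of \eqref{key} is at least $1$, and we are done. Assume therefore that $B_{Kr}(y)\not\subset E$. For $x\in D$, the number $\rho=\rho_x=\dist(x,\R^n\setminus E)$ satisfies $0<\rho\le(K+1)r$ and $\rho<\delta R/2$. Since $K\ge2$,
\begin{equation}\label{inside}
B_{\rho/5}(x)\subset E\cap B_{Kr}(y).
\end{equation}
We claim that
\begin{equation}\label{claim}
|D\cap B_\rho(x)|\le4^n\e\,|B_\rho(x)|.
\end{equation}

Choose $x^*\notin E$ with $|x-x^*|=\rho$. For $s\ge\rho$ we have $B_s(x)\subset B_{2s}(x^*)$, so $\fint_{B_s(x)}h\le2^n\lambda$. Proposition~\ref{prop:blowup}, with radius $2\rho$ and level $2^n\lambda$, shows that
\[
f_1=(f-2^nN_0\lambda)_+\,\chi_{B_{2\rho}(x)}\qquad\text{satisfies}\qquad\|f_1\|_{L^1}\le4^n\e\lambda\,|B_\rho(x)|.
\]
Let $x'\in D\cap B_\rho(x)$. For $s\ge\rho$ we have $B_s(x')\subset B_{3s}(x^*)$, so the mean of $f$ over $B_s(x')$ is at most $3^n\lambda$. Hence this mean exceeds $N\lambda$ for some $s<\rho$. Then $B_s(x')\subset B_{2\rho}(x)$, and so $\M f_1(x')>(N-2^nN_0)\lambda=3^n\lambda$. The weak type inequality for $\M f_1$ gives \eqref{claim}.

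By Vitali's covering lemma, there are countably many disjoint balls $B^i=B_{\rho_{x_i}/5}(x_i)$, with $x_i\in D$, such that the balls $5B^i$ cover $D$. By \eqref{claim}, \eqref{Ainfty} and \eqref{thick},
\[
w(D)\le\kappa(4^n\e)^\nu\sum_iw(5B^i)\le\kappa^2\,5^{n/\nu}(4^n\e)^\nu\,C_1\sum_iw(B^i\cap\Omega).
\]
The last sum is at most $w(E\cap\Omega_{Kr}(y))$ by \eqref{inside}. The number in \eqref{eps} is at most $w(B_r(y))/w(B_{Kr}(y))$ by \eqref{Ainfty}. This proves \eqref{key}.
\end{proof}

\subsection{Global estimates in weighted Morrey spaces}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The first inequality in \eqref{est-one} holds because $f\le\M f$ a.e. For the second, we may decrease $\alpha$ and assume $\alpha\le n\nu$. Put $l=q/p$ and $C_0=C_1(2N)^l$. Fix $K\ge2$ with $K^\alpha\ge2C_0$, and take $\delta$ from Theorem~\ref{thm:key}.

Fix $y\in\Omega$ and $T>0$. In this proof all balls are centered at $y$. Define
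\[
\Phi(r)=\frac1{w(B_r)}\int_{\Omega_r}\min(\M f,T)^l\,dw,\qquad
\Psi(r)=\frac1{w(B_r)}\int_{\Omega_r}(\M g)^l\,dw.
\]
Then
\[
\Phi(r)=N^l\int_0^{T/N}l\lambda^{l-1}\,\frac{w(\Omega_r\cap\{\M f>N\lambda\})}{w(B_r)}\,d\lambda .
\]
By \eqref{energy}, $\lambda_0\le C\,\M g$ on $\Omega$. So the levels $\lambda\le\lambda_0$ contribute at most
\[
(N\lambda_0)^l\,w(\Omega_r)/w(B_r)\le C\Psi(r).
\]
For the other levels we use \eqref{key} and the inequality
\[
\min(\M h,T)^l\le2^l\min(\M f,T)^l+(2/\delta)^l(\M g)^l .
\]
The result is
\begin{equation}\label{iterate}
\Phi(r)\le C_0\,\Phi(Kr)+C\big(\Psi(r)+\Psi(Kr)\big)\qquad\text{for all }r>0.
\end{equation}

Replace $\varphi$ by the increasing function
\[
\sigma(r)=r^\alpha\sup_{0<s\le\min(r,d)}s^{-\alpha}\varphi(B_s).
\]
It satisfies $\sigma(r)\le K^{-\alpha}\sigma(Kr)$ for all $r$, and $\varphi(B_r)\le\sigma(r)\le C_\varphi\varphi(B_r)$ for $r\le d$. For $r\ge d$ we have $\Omega_r=\Omega$, and \eqref{Ainfty} with $\alpha\le n\nu$ gives $\sigma(r)/w(B_r)\le\kappa\,\sigma(d)/w(B_d)$. Consequently
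\[
\Sigma:=\sup_{r>0}\sigma(r)\Phi(r)\le\kappa\,\sigma(d)\,T^l<\infty,\qquad
\sup_{r>0}\sigma(r)\Psi(r)\le\kappa\,C_\varphi\|\M g\|_{\calM^{l,\varphi}_w(\Omega)}^l .
\]
Multiplying \eqref{iterate} by $\sigma(r)$ gives
\[
\Sigma\le\tfrac12\Sigma+C\|\M g\|^l_{\calM^{l,\varphi}_w(\Omega)}.
\]
Absorb $\Sigma/2$, let $T\to\infty$, and take the supremum over $y\in\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Put $G=\|g\|^l_{\calM^{l,\phi}_v(\Omega)}$. Since $g\le(|\nabla\psi|+|\F|^{1/(p-1)})^p$, Theorem~\ref{thm:one} reduces the proof to showing that
\begin{equation}\label{goal}
\frac{\varphi(B)}{w(B)}\int_{B}(\M g)^l\,dw\le CG\qquad\text{for }B=B_r(y),\ y\in\Omega,\ 0<r\le d.
\end{equation}
Shrinking the balls to a point in the first condition of \eqref{two-weight} gives $w\le C_*v$ a.e. So Muckenhoupt's theorem for $v$ is enough.

Let $r\le d/2$. We split $g$ in the usual way \cite{CF}. As $g$ vanishes outside $B_d(y)$,
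\[
\M g\le\M(g\chi_{2B})+2^n\sup_{2r\le s\le d}\fint_{B_s(y)}g\qquad\text{on }B.
\]
For $2r\le s\le d$, H\"older's inequality, $v\in A_l$ and $\phi\in\mathcal B_0$ give
\[
\Big(\fint_{B_s(y)}g\Big)^l\le\frac{[v]_{A_l}}{v(B_s(y))}\int_{B_s(y)}g^l\,dv\le\frac{[v]_{A_l}G}{\phi(B_s(y))}\le\frac{CG}{\phi(2B)}.
\]
Therefore, by Muckenhoupt's theorem and the second condition of \eqref{two-weight},
\[
\int_B(\M g)^l\,dw\le C\int_{2B}g^l\,dv+CG\,\frac{v(B)}{\phi(2B)}\le CG\,\frac{v(2B)}{\phi(2B)}\le CG\,\frac{w(2B)}{\varphi(B)}.
\]
Since $w(2B)\le Cw(B)$, this is \eqref{goal}.

Let $d/2<r\le d$. Choose $B'=B_{d/2}(y')$, with $y'\in\Omega$, so that $\varphi(B')$ is at least half the supremum of $\varphi$ over such balls. Then $\varphi(B)\le2C_\varphi\Gamma\varphi(B')$ and $\Omega\subset2B'\subset4B$. Hence
\[
\int_B(\M g)^l\,dw\le C\int_{2B'}g^l\,dv\le CG\,\frac{v(2B')}{\phi(2B')}\le CG\,\frac{w(2B')}{\varphi(B')}\le CG\,\frac{w(B)}{\varphi(B)}.\qedhere
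\]
\end{proof}

\appendix
\section{A smoothing argument}\label{app}

We deduce Theorem~\ref{thm:lip} from its classical $C^1$ case. For $|\zeta|\le1$ and $j\ge2$, the map $J\xi=\xi+|\xi|\zeta/j$ satisfies
\[
\tfrac12|\xi|\le|J\xi|\le\tfrac32|\xi|,\qquad|(J\xi-J\eta)-(\xi-\eta)|\le|\xi-\eta|/j .
\]
By \eqref{adm}, the field $\ba\circ J$ is therefore $L'$-admissible for $j\ge j_0(p,L)$, with $L'=L'(p,L)$. The same is true of the average
\[
\ba_j(\xi)=\int\ba(\xi+|\xi|\zeta/j)\,\beta(\zeta)\,d\zeta,
\]
where $0\le\beta\in C_c^\infty(B_1)$ has integral $1$. Taking $\xi+|\xi|\zeta/j$ as the variable of integration shows that $\ba_j$ is smooth away from the origin. Also $\ba_j\to\ba$ pointwise.

Let $Q=P\cap B_\rho(x_0)$. By the theory of monotone operators \cite{LL}, there is a solution $U_j\in U+W^{1,p}_0(Q)$ of $\dv\ba_j(\nabla U_j)=0$ in $Q$. Testing with $U_j-U$ shows that $\nabla U_j$ is bounded in $L^p(Q)$, and that
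\[
\int_Q\langle\ba_j(\nabla U_j)-\ba_j(\nabla U),\nabla U_j-\nabla U\rangle\,dx
=\int_Q\langle\ba(\nabla U)-\ba_j(\nabla U),\nabla U_j-\nabla U\rangle\,dx .
\]
The right side tends to zero, since $\ba_j(\nabla U)\to\ba(\nabla U)$ in $L^{p'}(Q)$. By \eqref{mono}, $\nabla U_j\to\nabla U$ in $L^p(Q)$. The classical estimate holds for $U_j$ with a constant depending only on $n,p,L'$, and it passes to the limit. \qed

\begin{thebibliography}{99}

\bibitem{BPS} S.-S. Byun, D.~K. Palagachev and P. Shin, Global Sobolev regularity for general elliptic equations of $p$-Laplacian type, \emph{Calc. Var. Partial Differential Equations} 57 (2018), no.~5.

\bibitem{BR} S.-S. Byun and S. Ryu, Global weighted estimates for the gradient of solutions to nonlinear elliptic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 291--313.

\bibitem{BW} S.-S. Byun and L. Wang, Elliptic equations with BMO nonlinearity in Reifenberg domains, \emph{Adv. Math.} 219 (2008), 1937--1971.

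\bibitem{CP} L.~A. Caffarelli and I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CF} F. Chiarenza and M. Frasca, Morrey spaces and Hardy--Littlewood maximal function, \emph{Rend. Mat. Appl.} 7 (1987), 273--279.

\bibitem{D} E. DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983), 827--850.

\bibitem{DiN} G. Di Fazio and T. Nguyen, Regularity estimates in weighted Morrey spaces for quasilinear elliptic equations, arXiv:1810.12496.

\bibitem{GNJS} M. Giaquinta, J. Ne\v cas, O. John and J. Star\'a, On the regularity up to the boundary for second order nonlinear elliptic systems, \emph{Pacific J. Math.} 99 (1982), 1--17.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, 2014.

\bibitem{LL} J. Leray and J.-L. Lions, Quelques r\'esultats de Vi\v sik sur les probl\`emes elliptiques non lin\'eaires par les m\'ethodes de Minty--Browder, \emph{Bull. Soc. Math. France} 93 (1965), 97--107.

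\bibitem{LR} J. Lewenstein-Sanpera and X. Ros-Oton, $L^p$ estimates for the Laplacian via blow-up, arXiv:2407.05882.

\bibitem{Li} G.~M. Lieberman, Boundary regularity for solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 12 (1988), 1203--1219.

\bibitem{MP1} T. Mengesha and N.~C. Phuc, Weighted and regularity estimates for nonlinear equations on Reifenberg flat domains, \emph{J. Differential Equations} 250 (2011), 2485--2507.

\bibitem{MP2} T. Mengesha and N.~C. Phuc, Global estimates for quasilinear elliptic equations on Reifenberg flat domains, \emph{Arch. Ration. Mech. Anal.} 203 (2012), 189--216.

\bibitem{Me} N.~G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, \emph{Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{N} T. Nguyen, Boundary regularity for quasilinear elliptic equations with general Dirichlet boundary data, arXiv:1811.03947.

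\bibitem{NP} T. Nguyen and T. Phan, Interior gradient estimates for quasilinear elliptic equations, \emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem{Ph} T. Phan, Regularity estimates for BMO-weak solutions of quasilinear elliptic equations with inhomogeneous boundary conditions, \emph{NoDEA Nonlinear Differential Equations Appl.} 25 (2018).

\bibitem{Se} J. Serrin, Local behavior of solutions of quasi-linear equations, \emph{Acta Math.} 111 (1964), 247--302.

\bibitem{Si} L. Simon, Schauder estimates by scaling, \emph{Calc. Var. Partial Differential Equations} 5 (1997), 391--407.

\bibitem{T} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984), 126--150.

\bibitem{Tr} N.~S. Trudinger, On Harnack type inequalities and their application to quasilinear elliptic equations, \emph{Comm. Pure Appl. Math.} 20 (1967), 721--747.

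\end{thebibliography}

\end{document}
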